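\documentclass[UKenglish]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{cite}
\newtheorem{observation}{Observation}
\let\doendproof\endproof
\renewcommand\endproof{\hfill$\square$\doendproof}

\title{Planar L-Drawings of Binary Trees\\ on Arbitrary Point Sets of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider planar drawings of trees in which the vertices are placed on
given points and each edge consists of one horizontal and one vertical
segment. We prove that every $n$-vertex tree of maximum degree~3 has such
a drawing on every set of $Cn$ points with distinct $x$- and
$y$-coordinates, where $C$ is an absolute constant. This is optimal up to
the value of~$C$ and settles the degree-3 case of a problem that goes back
to Di~Giacomo, Frati, Fulek, Grilli, and Krug. The best previous bounds
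were $O(n^{1.22})$ in general and $O(n^{1.142})$ for perfect binary trees.
The drawing can be computed in $O(n\log n)$ time.
\end{abstract}

\section{Introduction}

In an \emph{L-embedding} of a tree $T$ on a point set $P$, the vertices
of~$T$ are mapped to distinct points of~$P$, each edge is an \emph{L}, that
is, a polyline made of one horizontal and one vertical segment, and two
edges meet only in a common endvertex. Throughout, no two points of a
point set have the same $x$- or the same $y$-coordinate. A vertex has four
\emph{ports} (top, bottom, left, and right), each of which takes at most
one edge, so $T$ must have maximum degree at most~4. For $d\in\{3,4\}$,
let $f_d(n)$ be the least number $N$ such that every $n$-vertex tree of
maximum degree at most~$d$ has an L-embedding on \emph{every} set of $N$
points.

L-embeddings are the one-bend case of the Manhattan-geodesic embeddings of
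Katz et al.~\cite{kkrw}. Di~Giacomo et al.~\cite{dffgk} raised the problem
of determining $f_3$ and~$f_4$. They proved that $f_4(n)\le n^2-2n+2$, and
that linearly many points suffice for caterpillars, or if edges may bend
twice. Aichholzer, Hackl, and Scheucher~\cite{ahs} lowered the bound to
$O(n^{1.585})$. Biedl, Chan, Derka, Jain, and Lubiw~\cite{bcdjl} obtained
$f_3(n)=O(n^{1.22})$ and $f_4(n)=O(n^{1.55})$, as well as $O(n^{1.142})$
for perfect binary trees; to our knowledge, these are the best previous
bounds. Even for random point sets, the known bound for degree~3 is
superlinear~\cite{scheucher}. Kano and Suzuki~\cite{ks} conjectured that
$f_3(n)=n$, whereas M\"utze and Scheucher~\cite{ms} showed that $f_4(n)>n$
for some small values of~$n$. Whether $O(n)$ points suffice has remained
open for both degrees.

The planar L-drawings of Chaplick et al.~\cite{chaplick} also have
L-shaped edges, but edges that share a port may overlap. Chaplick et al.\
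showed that a planar st-graph has an upward-planar L-drawing if and only
if it has a bitonic st-ordering in the sense of
Gronemann~\cite{gronemann}. The idea behind this characterization is that
a bundle of parallel edges can turn off to both sides without crossings
exactly when the heights of their bends form a \emph{bitonic} sequence,
one that changes direction at most once. With overlaps, our problem is
trivial for trees of any degree: put the root on the topmost point, give
each subtree its own vertical strip, and let the edges to the children
share the left and the right port of the root.

Similar bundles occur in our drawings, where ports cannot be shared. The
role of the single vertex is taken by a small top part of the tree, drawn
on a monotone chain of high points, from which a bitonic bundle of
disjoint edges leaves. The difficulty is that such a chain may lie far to
one side, so that an edge is forced to leave in a direction in which there
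is no room for its subtree. We turn such an edge around by following its
subtree down to a nearest leaf. This replaces the edge by logarithmically
many edges that all point in the desired direction, and the points spent
on this add up to $O(n)$. Two further ingredients come from earlier work:
drawing trees on monotone chains~\cite{dffgk}, and recursing into disjoint
rectangles while keeping a ray to the root free~\cite{ahs,bcdjl}.

We obtain the following results.
\begin{inparaenum}[(i)]
\item We show how to draw the top of a binary tree on a short monotone
  chain so that the remaining edges form a bitonic bundle
  (Section~\ref{sec:frames}).
\item We deduce that $f_3(n)=\Theta(n)$ (Theorem~\ref{thm:main}).
\item We show that the L-embedding can be computed in $O(n\log n)$ time
  (Corollary~\ref{cor:time}).
\end{inparaenum}
We do not improve the bound for degree~4, and our constant is far from the
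one conjectured by Kano and Suzuki.

\section{Preliminaries}

We identify a vertex with the point on which it is placed, and we write
$x(p)$ and $y(p)$ for the coordinates of a point~$p$. A \emph{strip} is a
set $I\times\mathbb R$, where $I$ is an open, possibly unbounded,
interval. An L-embedding lies in the bounding box of its vertices. In
particular, it lies in every strip that contains its vertices.

\paragraph{\bf Binary Trees.}
A \emph{binary tree} is a rooted tree in which every vertex is either a
leaf or an \emph{inner} vertex with exactly two children. The children are
unordered. Let $T_v$ denote the subtree rooted at~$v$. The \emph{rank}
$r(v)$ is the least number of edges on a path from~$v$ to a leaf of~$T_v$.
For each inner vertex, we fix a child of minimum rank and call it
\emph{short}; the other child is \emph{long}.

The \emph{spine} of a vertex $v$ of rank~$k$ is the path
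$v=u_1,u_2,\dots,u_{k+1}$ that follows short children down to a leaf. The
long children $h_1,\dots,h_k$ of $u_1,\dots,u_k$ are the \emph{branches}
of~$v$. Thus the spine of~$v$ and the trees $T_{h_1},\dots,T_{h_k}$
partition the vertices of~$T_v$. A leaf is its own spine and has no
branches. The spines of $v$ and of its branches have
\[
  \ell(v)=(k+1)+\sum_{i=1}^{k}\bigl(r(h_i)+1\bigr)
\]
vertices in total. An L-embedding of $T_v$ is \emph{top-rooted} if $v$ is
its topmost vertex.

\paragraph{\bf Chains.}
A point set is an \emph{increasing} (\emph{decreasing}) \emph{chain} if
its $y$-coordinates increase (decrease) from left to right. By the theorem
of Erd\H{o}s and Szekeres~\cite{es}, every set of more than $(\ell-1)^2$
points contains an increasing or a decreasing chain of $\ell$ points.

For a chain $C$, let $\gamma$ be the graph of a continuous monotone
bijection $\mathbb R\to\mathbb R$ that passes through~$C$. Two points
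of~$C$ can be joined by two L's. Apart from the endpoints, one of them
lies strictly to the left of~$\gamma$ and the other strictly to the right.
We call them the \emph{left~L} and the \emph{right~L}. The \emph{span} of
an L is the closed interval of its $y$-coordinates.

\begin{observation}\label{obs:chain}
Consider two L's with endpoints in a chain. They meet at most in a common
endpoint if
\begin{inparaenum}[(a)]
\item one is a left L and the other is a right L, or
\item their spans have at most one point in common, or
\item one span lies in the interior of the other.
\end{inparaenum}
\end{observation}

Indeed, in case~(a) they are separated by~$\gamma$. In case~(b), their
bounding boxes share at most a point of the chain. In case~(c), one L lies
on the boundary of its bounding box and the other in the interior of that
box.

\section{Bitonic Frames}\label{sec:frames}

In this section, we describe the partial drawings that take the place of
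a vertex with shared ports. We first show how to complete them
(Lemma~\ref{lem:complete}) and then how to construct them
(Lemma~\ref{lem:frame}).

\subsection{Completing a Frame}

Let $U$ be a subtree of $T_v$ that contains~$v$. A \emph{frame} consists
of an L-embedding of~$U$ and of some horizontal \emph{rays}. Each ray
starts at a vertex $u$ of~$U$ and \emph{serves} a child of~$u$ that is not
in~$U$; distinct rays serve distinct children. Apart from its starting
point, a ray must be disjoint from the embedding of~$U$ and from all other
rays. A ray is a \emph{left} or a \emph{right} ray according to its
direction.

Suppose that the vertices of a frame lie in a strip~$S$. Assign to each
served child~$g$ a strip $S(g)$, such that these strips are disjoint from
each other and from~$S$. The assignment is \emph{bitonic} if
\begin{inparaenum}[(i)]
\item the strips of the left rays lie to the left of~$S$ and those of the
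  right rays lie to the right of~$S$, and
\item when the strips are read from left to right, the heights of the left
  rays decrease and the heights of the right rays increase.
\end{inparaenum}

\begin{lemma}\label{lem:complete}
Let $F$ be a frame with vertices in a strip~$S$ and with a bitonic
assignment of strips. For each served child~$g$, let a top-rooted
L-embedding of $T_g$ be given that lies in $S(g)$ and below all vertices
of~$F$. Draw the edge to~$g$ along the ray that serves~$g$ up to the
$x$-coordinate $x(g)$, and then downward. This yields an L-embedding of
the tree formed by $U$ and the trees~$T_g$, and each of its points in~$S$
belongs to~$F$.
\end{lemma}

\begin{proof}
The horizontal segments of the new edges are parts of the rays. Hence,
apart from their starting points, they avoid each other and the embedding
of~$U$. They also pass above all trees~$T_g$. The vertical segment of the
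edge to~$g$ lies in~$S(g)$. So it avoids the embedding of~$U$, the
vertical segments of the other new edges, and every tree $T_{g'}$ with
$g'\neq g$. It meets $T_g$ only in the topmost vertex~$g$.

It remains to compare this vertical segment with the horizontal segment of
the edge to another served child~$g'$. The latter enters $S(g)$ only if
$S(g)$ lies between $S$ and~$S(g')$. In this case, since the assignment is
bitonic, it is higher than the ray that serves~$g$, and the two segments
are disjoint.

Finally, the embeddings of $U$ and of the trees $T_g$ lie in pairwise
disjoint strips, and everything that we added to~$F$ lies outside~$S$.
\end{proof}

\subsection{Frames on Monotone Chains}

The next lemma is the core of the construction. For any prescribed
branch~$h_j$, it sends the branches on one side of~$h_j$ to the right and
turns those on the other side to the left; see Fig.~\ref{fig:frames}. For
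a point~$p$, let
\[
  \mathrm{NW}(p)=\{(x,y): x<x(p),\ y\ge y(p)\}.
\]

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.37,font=\scriptsize]
  % (a) increasing chain
  \foreach \a/\b in {-3.8/-2.2,-1.8/-0.2,0.2/7.8,8.2/10.4}
    \fill[black!12] (\a,-2) rectangle (\b,-0.5);
  \draw[dotted] (0,-2.2)--(0,9) (8,-2.2)--(8,9);
  \draw[thick] (4,4)--(4,5)--(5,5)--(5,6)--(6,6)--(6,7)--(7,7);
  \draw[thick] (4,4)--(4,3)--(3,3)--(3,2)--(2,2)--(2,1)--(1,1);
  \draw (3,3)--(-3,3)--(-3,-0.5);
  \draw (2,2)--(-1,2)--(-1,-0.5);
  \draw (5,5)--(5,-0.5);
  \draw (6,6)--(9.3,6)--(9.3,-0.5);
  \draw[dashed] (-2,9)--(-2,4)--(4,4);
  \foreach \i in {1,...,7} \fill (\i,\i) circle (0.17);
  \node at (3.3,4.5) {$u_1$};
  \node at (5.7,4.8) {$u_2$};
  \node at (6.7,5.5) {$u_3$};
  \node at (7,7.6) {$u_4$};
  \node at (2.4,3.5) {$h_1$};
  \node at (4,-1.3) {$T_{h_2}$};
  \node at (9.3,-1.3) {$T_{h_3}$};
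  \node at (3.3,-3.2) {(a)};
  % (b) decreasing chain
  \begin{scope}[xshift=16.2cm]
  \foreach \a/\b in {-3.8/-2.2,-1.8/-0.2,9.2/11.4}
    \fill[black!12] (\a,-2) rectangle (\b,-0.5);
  \fill[black!12] (0.2,-2) rectangle (8.8,1);
  \draw[dotted] (0,-2.2)--(0,9) (9,-2.2)--(9,9);
  \draw[thick] (1,8)--(1,7)--(2,7)--(2,6)--(3,6)--(3,5)--(4,5);
  \draw[thick] (3,6)--(5,6)--(5,4)--(6,4)--(6,3)--(7,3)--(7,2);
  \draw[thick] (2,7)--(8,7)--(8,1);
  \draw (5,4)--(-3,4)--(-3,-0.5);
  \draw (6,3)--(-1,3)--(-1,-0.5);
  \draw (1,8)--(10.3,8)--(10.3,-0.5);
  \draw[dashed] (-2,9)--(-2,8)--(1,8);
  \foreach \i in {1,...,8} \fill (\i,9-\i) circle (0.17);
  \node at (1.2,8.6) {$u_1$};
  \node at (2.4,7.45) {$u_2$};
  \node at (3.4,6.45) {$u_3$};
  \node at (4.2,5.5) {$u_4$};
  \node at (5.7,4.6) {$h_3$};
  \node at (7.9,0.3) {$h_2$};
  \node at (4.5,-0.7) {$T_{h_2}$};
  \node at (10.3,-1.3) {$T_{h_1}$};
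  \node at (3.8,-3.2) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{The frames of Lemma~\ref{lem:frame} for $k=3$ and $j=2$ on
(a)~an increasing and (b)~a decreasing chain, after completion. The edges
of~$U$ are thick. Gray boxes contain recursively drawn subtrees. The
dashed hook is reserved for the edge from the parent of $v=u_1$.}
\label{fig:frames}
\end{figure}

\begin{lemma}\label{lem:frame}
Let $v$ be an inner vertex with spine $u_1,\dots,u_{k+1}$ and branches
$h_1,\dots,h_k$, let $j\in\{1,\dots,k\}$, and let $C$ be a chain of
$\ell(v)$ points. There is a frame $F$ with vertices in~$C$ that is
disjoint from $\mathrm{NW}(v)$ and has the following properties.
\begin{enumerate}[(a)]
\item If $C$ is increasing, the vertices of $F$ are those of the spines of
  $v,h_1,\dots,h_{j-1}$. From top to bottom, the left rays serve the
  branches of~$h_1$, then those of~$h_2$, and so on up to~$h_{j-1}$, and
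  the right rays serve $h_k,\dots,h_{j+1}$. The downward vertical
  half-line from $u_j$ meets $F$ only in~$u_j$.
\item If $C$ is decreasing, the vertices of $F$ are $h_j$ and those of the
  spines of $v,h_{j+1},\dots,h_k$. From top to bottom, the left rays serve
  the branches of~$h_k$, then those of~$h_{k-1}$, and so on down
  to~$h_{j+1}$, and the right rays serve $h_1,\dots,h_{j-1}$. Every point
  of $F$ other than $h_j$ is strictly higher than~$h_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the vertex sequence of the spine of~$h_i$, starting
at~$h_i$. We place the vertices on consecutive points of~$C$, from top to
bottom, in the order
\[
\begin{array}{ll}
u_{k+1},u_k,\dots,u_1,\ \sigma_1,\sigma_2,\dots,\sigma_{j-1}
  &\quad\text{in case (a),}\\[1mm]
u_1,u_2,\dots,u_{k+1},\ \sigma_k,\sigma_{k-1},\dots,\sigma_{j+1},\ h_j
  &\quad\text{in case (b).}
\end{array}
\]
This takes at most $\ell(v)$ points. The edges of the spine of~$v$ are
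drawn as left L's. All other edges between placed vertices are drawn as
right L's. Each inner vertex of a placed sequence $\sigma_i$ emits a left
ray, which serves its long child. Each $u_i$ with $i\le k$ that lies
above~$u_j$ emits a right ray, which serves~$h_i$. The rays then appear in
the claimed order. They have distinct heights, so they are pairwise
disjoint.

Apart from their endpoints, left L's and left rays lie to the left of the
curve $\gamma$ through~$C$, and right L's and right rays lie to its right.
So we can check the two sides separately.

On the left side, the L's join consecutive points of~$C$, and
Observation~\ref{obs:chain}(b) applies to any two of them. The left rays
are lower than all vertices $u_i$ and therefore avoid these L's.

On the right side, the L's are the edges within the sequences $\sigma_i$
and the edges~$u_ih_i$, where $i<j$ in case~(a) and $i\ge j$ in case~(b).
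The endpoints of the latter appear from top to bottom as
\[
  u_{j-1},\dots,u_1,h_1,\dots,h_{j-1}
  \qquad\text{or}\qquad
  u_j,\dots,u_k,h_k,\dots,h_j,
\]
respectively, so Observation~\ref{obs:chain}(c) applies to any two of
them. Now let $e$ be an edge within some~$\sigma_i$. It joins consecutive
points, so its span shares at most one point with the span of any other
such edge. For an edge $u_ph_p$, the span of $e$ lies in the interior of
the span of $u_ph_p$ if $h_p$ is below~$h_i$; otherwise the two spans
share at most the value~$y(h_i)$. Thus Observation~\ref{obs:chain} applies
to all pairs of right L's. The right rays are higher than~$u_j$, and no
right L reaches above~$u_j$. Hence $F$ is a frame.

In case~(a), the region $\mathrm{NW}(v)$ lies to the left of~$\gamma$. The
left L's contain no point with $x$-coordinate less than $x(v)$, and the
left rays are lower than~$v$. So $F$ avoids $\mathrm{NW}(v)$. The downward
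half-line from~$u_j$ lies to the right of~$\gamma$, apart from~$u_j$. It
avoids the right rays, which are higher than~$u_j$. It also avoids the
right L's, whose endpoints are below~$u_j$ and hence to the left of~$u_j$.

In case~(b), $v$ is the leftmost vertex. So only the left rays reach
further left than~$v$, and they are lower than~$v$. Again, $F$ avoids
$\mathrm{NW}(v)$. Finally, $h_j$ is the lowest vertex, it emits no ray,
and its only edge has its bend at $(x(h_j),y(u_j))$ and thus enters $h_j$
from above.
\end{proof}

\section{L-Embeddings on Arbitrary Point Sets}\label{sec:main}

We now assign to each subtree a number of points. We prove that this
number suffices (Lemma~\ref{lem:induction}) and that it is linear
(Lemma~\ref{lem:count}). Define the \emph{cost} and the \emph{weight} of a
vertex $v$ of a binary tree by
\[
  c(v)=\begin{cases}
     1 & \text{if $v$ is a leaf,}\\
     2\,r(v)\,\ell(v)^2 & \text{otherwise,}
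  \end{cases}
  \qquad\qquad
  w(v)=\sum_{z\in T_v}c(z).
\]
If $h_1,\dots,h_k$ are the branches of $v$, then
\begin{equation}\label{eq:weight}
  w(v)\ \ge\ c(v)+w(h_1)+\dots+w(h_k).
\end{equation}

\subsection{The Recursive Construction}

An edge that leaves the parent horizontally can turn downward at any
$x$-coordinate along its ray. An edge that leaves the parent downward
arrives at a prescribed $x$-coordinate~$\xi$. For a point $p$ with
$x(p)\ne\xi$, the \emph{$\xi$-hook} of~$p$ consists of the horizontal
segment from $p$ to $(\xi,y(p))$ and of the upward vertical half-line from
$(\xi,y(p))$. The following lemma covers both kinds of edges.

\begin{lemma}\label{lem:induction}
Let $v$ be a vertex of a binary tree and let $Q$ be a set of at least
$w(v)$ points.
\begin{enumerate}[(A)]
\item $T_v$ has an L-embedding on $Q$ in which $v$ is the topmost point
  of~$Q$.
\item For every $\xi$ that is not the $x$-coordinate of a point of~$Q$,
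  $T_v$ has an L-embedding on $Q$ that meets the $\xi$-hook of $v$ only
  in~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements by induction on the size of~$T_v$. They are
trivial for a leaf, so let $v$ be an inner vertex. All vertical lines
chosen below avoid~$Q$.

\smallskip\noindent
\emph{Statement (A).} Place $v$ on the topmost point of~$Q$. Let $g$ and
$g'$ be its children. At least $w(g)+w(g')$ points remain. So a vertical
line splits the plane into strips $S$ and $S'$ that contain at least
$w(g)$ and $w(g')$ of them, respectively. After renaming, $v$ lies in~$S$.
Embed $T_{g'}$ on the points in~$S'$ by~(A), and draw the edge $vg'$
horizontally from $v$ and then downward. Embed $T_g$ on the remaining
points in~$S$ by~(B) with $\xi=x(v)$, and draw the edge $vg$ along the
$\xi$-hook of~$g$. This edge and $T_g$ lie in~$S$ and, apart from~$v$,
strictly below~$v$. The part of the edge $vg'$ in~$S$ is at the height
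of~$v$. So we obtain an L-embedding.

\smallskip\noindent
\emph{Statement (B).} Let $u_1,\dots,u_{k+1}$ be the spine and let
$h_1,\dots,h_k$ be the branches of~$v$, where $k=r(v)\ge1$. Let $Q^+$
consist of the $c(v)=2k\,\ell(v)^2$ topmost points of~$Q$, and let
$Q^-=Q\setminus Q^+$.

By~\eqref{eq:weight}, there are $k-1$ vertical lines that split the plane
into strips $S_1,\dots,S_k$, numbered \emph{from left to right}, such that
$S_i$ contains at least $w(h_i)$ points of~$Q^-$. Likewise, there are
$k-1$ vertical lines that split the plane into strips $S'_1,\dots,S'_k$,
numbered \emph{from right to left}, such that $S'_i$ contains at least
$w(h_i)$ points of~$Q^-$. Together with the line $x=\xi$, all these lines
cut the plane into at most $2k$ strips. One of them contains at least
$\ell(v)^2$ points of~$Q^+$, and hence a chain $C\subseteq Q^+$ of
$\ell(v)$ points. A reflection in a vertical line only exchanges the roles
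of the two partitions. So we may assume that $C$ lies to the right of the
line $x=\xi$. We distinguish two cases.

\smallskip\noindent{\bf Increasing chain.}
Let $S_j$ be the strip of the first partition that contains~$C$, and let
$F$ be the frame of Lemma~\ref{lem:frame}(a). For $i>j$, assign $S_i$
to~$h_i$. For $i<j$, subdivide $S_i$ into one strip for each branch $g$
of~$h_i$, containing at least $w(g)$ points of~$Q^-$, such that higher
rays get strips further to the left. This is possible
by~\eqref{eq:weight}, applied to~$h_i$. (If $h_i$ is a leaf, $S_i$ is not
assigned.) By the order of the rays in Lemma~\ref{lem:frame}(a), the
assignment is bitonic. We embed the subtree of each served child on the
points of~$Q^-$ in its strip by~(A), and we apply
Lemma~\ref{lem:complete} with $S=S_j$.

Only $T_{h_j}$ and the edge $u_jh_j$ are missing. Embed $T_{h_j}$ on
$Q^-\cap S_j$ by~(B), with $x(u_j)$ in the role of~$\xi$, and draw
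$u_jh_j$ along the resulting hook. Both lie in~$S_j$, where everything
drawn before belongs to~$F$. The tree $T_{h_j}$ and the horizontal segment
of $u_jh_j$ lie below~$F$. The vertical segment is part of the downward
half-line from~$u_j$, which meets $F$ only in~$u_j$. So we obtain an
L-embedding of~$T_v$.

\smallskip\noindent{\bf Decreasing chain.}
Let $S'_j$ be the strip of the second partition that contains~$C$, and let
$F$ be the frame of Lemma~\ref{lem:frame}(b). For $i<j$, assign $S'_i$
to~$h_i$. For $i>j$, subdivide $S'_i$ among the branches of $h_i$ as in
the first case. The strips $S'_i$ are numbered from right to left, so by
Lemma~\ref{lem:frame}(b) the assignment is bitonic. Again we embed the
subtrees of the served children by~(A), and we apply
Lemma~\ref{lem:complete} with $S=S'_j$.

The vertex $h_j$ is already placed on a point $p\in C$, which is the
topmost point of $(Q^-\cap S'_j)\cup\{p\}$. By~(A), $T_{h_j}$ has an
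L-embedding on this set with $h_j$ at~$p$. It lies in~$S'_j$ and has no
point higher than~$p$. Everything drawn before in~$S'_j$ belongs to~$F$
and hence, apart from~$p$, is strictly higher than~$p$. So we obtain an
L-embedding of~$T_v$.

\smallskip
It remains to check the $\xi$-hook of~$v$ in both cases. Since $\xi<x(v)$,
the hook lies in $\mathrm{NW}(v)\cup\{v\}$. The frame avoids
$\mathrm{NW}(v)$; in particular, all left rays are lower than~$v$. Hence
the vertical segments that hang from left rays avoid $\mathrm{NW}(v)$.
Those that hang from right rays lie to the right of~$v$. In the increasing
case, the vertical segment of $u_jh_j$ has $x$-coordinate
$x(u_j)\ge x(v)$. All other parts of the embedding are strictly lower
than~$v$. So the embedding meets the hook only in~$v$.
\end{proof}

\subsection{The Number of Points}

The cost of a vertex is polynomial in the ranks of a few vertices close to
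it, and high ranks are exponentially rare. This makes the total cost
linear.

\begin{lemma}\label{lem:count}
The root of a binary tree with $m$ leaves has weight at most $66273\,m$.
\end{lemma}

\begin{proof}
Fix $q\ge1$. We first show that at most $m/2^{q-1}$ vertices have
rank~$q$. Call a vertex $z$ \emph{big} if $T_z$ has at least $2^{q-1}$
leaves. The big vertices, if any, form a subtree that contains the root.
The lowest big vertices have disjoint subtrees, so there are at most
$m/2^{q-1}$ of them. Hence at most $m/2^{q-1}$ vertices have two big
children. Every tree $T_z$ has at least $2^{r(z)}$ leaves, and both
children of a vertex of rank~$q$ have rank at least $q-1$. So they are
big, and the claim follows.

For an inner vertex $v$ with branches $h_1,\dots,h_k$, let $\rho(v)$ be
the largest rank among $v,h_1,\dots,h_k$. Suppose that $\rho(v)=q$. Then
$1\le k\le q$ and
\[
  \ell(v)\le (q+1)+q(q+1)=(q+1)^2,
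  \qquad\text{so}\qquad
  c(v)\le 2q(q+1)^4 .
\]
Moreover, $h_i$ is at distance $i\le q$ from~$v$. So $v$ has rank~$q$ or
is one of the $q$ nearest proper ancestors of a vertex of rank~$q$.
Therefore at most $(q+1)\,m/2^{q-1}$ inner vertices $v$ have $\rho(v)=q$.
Adding the cost~$m$ of the leaves, the weight of the root is at most
\[
  m+4m\sum_{q\ge1}\frac{q(q+1)^5}{2^q}
  \;=\;m+8m\sum_{i\ge1}\frac{i^6-i^5}{2^i}
  \;=\;66273\,m,
\]
since $\sum_{i\ge1}i^6/2^i=9366$ and $\sum_{i\ge1}i^5/2^i=1082$.
\end{proof}

Our main result follows. We have not tried to optimize the constant.

\begin{theorem}\label{thm:main}
Every $n$-vertex tree of maximum degree at most~3 has an L-embedding on
every set of $66273\,n$ points with distinct $x$- and $y$-coordinates.
Hence $f_3(n)=\Theta(n)$.
\end{theorem}

\begin{proof}
Root the tree at a vertex of degree at most~1, so that every vertex has at
most two children. Attach a new leaf to every vertex with exactly one
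child. The result is a binary tree with at most $n$ leaves. By
Lemmas~\ref{lem:induction} and~\ref{lem:count}, it has an L-embedding on
the given set, from which we delete the added leaves. The lower bound
$f_3(n)\ge n$ is trivial.
\end{proof}

\begin{corollary}\label{cor:time}
The L-embedding of Theorem~\ref{thm:main} can be computed in $O(n\log n)$
time.
\end{corollary}

\begin{proof}
Ranks, costs, and weights can be computed bottom-up in time
$O(\sum_v c(v))$, which is $O(n)$ by Lemma~\ref{lem:count}. We keep the
point set of each recursive call in a balanced search tree, ordered by
$x$-coordinate, in which each node stores the size and the topmost point
of its subtree. Then inserting a point, extracting the topmost point,
selecting the $i$-th point from the left, and splitting the set there take
$O(\log n)$ time each. A call for a vertex~$v$ performs $O(c(v))$ such
operations, and it finds the chain in $O(c(v)\log n)$ time by computing
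longest monotone subsequences. There is at most one call for each vertex,
so the total time is $O(n\log n)$.
\end{proof}

\section{Open Problems}

We conclude with three questions. Is $f_4(n)$ linear as well? Our frames
rely on each spine vertex having a single child off the spine, and they do
not extend to vertices that use all four ports. Do $O(n)$ points suffice
for trees of maximum degree~3 if the cyclic order of the edges around each
vertex is prescribed? How small can the constant in
Theorem~\ref{thm:main} be made, and in particular, is $f_3(n)=n$, as
conjectured by Kano and Suzuki~\cite{ks}?

\end{document}
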